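# Near-isometric duality of the H¹ and H⁴ matrix norms in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the near-isometric duality theorem of Kovalev and Yang from the plane to every dimension. For n ≥ 3 we prove the sharp inequality ‖A‖_{H¹_*} ≤ ‖A‖_{H⁴}, conjectured by Kovalev. The reverse inequality he conjectured is true for n = 3 and false for every n ≥ 6, but it holds in all dimensions n ≥ 3 up to a factor 0.9967. This gives a sharp converse to the Schwarz lemma for harmonic self-maps of the ball.

## 1. Introduction

For a real n×n matrix A, let $\|A\|_{H^p}$ be the $L^p$ mean of $|A\xi|$ over the unit sphere, and put
$$\|A\|_{H^1_*}=\sup\{\tfrac1n\operatorname{tr}(A^TB):\|B\|_{H^1}\le1\}.$$
Kovalev and Yang [KY, Theorem 5.1] proved that A is the derivative at 0 of a harmonic self-map of the unit ball if and only if $\|A\|_{H^1_*}\le1$. The map can be chosen to fix 0.

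**Previous results.** For n = 2, [KY, Theorem 1.2] states that
$$\|A\|_{H^4}\le\|A\|_{H^1_*}\le1.01\,\|A\|_{H^4}.\tag{1}$$
Brevig, Ortega-Cerdà and Seip [BOS] replaced 1.01 by the sharp constant $\pi/(2\sqrt[4]6)$.

For n ≥ 3, [KY] offered numerical evidence only. In July 2026, Kovalev [K, Conjecture 6.1] conjectured that
$$c_n\|A\|_{H^4}\le\|A\|_{H^1_*}\le\|A\|_{H^4},\qquad c_n=\frac{2^{5/4}}{\sqrt\pi}\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}\,\frac{(n+2)^{1/4}}{n^{3/4}},$$
and noted that even the upper bound was open. Here $c_n$ is the ratio of the two norms at a rank-two orthogonal projection.

**Theorem.** Let n ≥ 3, and let A be a nonzero real n×n matrix.

**(a)** $\|A\|_{H^1_*}\le\|A\|_{H^4}$, with equality exactly for multiples of orthogonal matrices.

**(b)** If n = 3, then $\|A\|_{H^1_*}\ge c_3\|A\|_{H^4}$, where $c_3=0.9932\ldots$. Equality holds exactly when the singular values have the form (s, s, 0).

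**(c)** $\|A\|_{H^1_*}\ge(\pi^2/10)^{1/4}c_n\|A\|_{H^4}$. This constant exceeds both $0.9967\,c_n$ and 0.945.

**(d)** For each n ≥ 6 there is a matrix A with $\|A\|_{H^1_*}<c_n\|A\|_{H^4}$.

The best lower constant is at most $c_n$, so (c) determines it to within 0.33%. We do not find its exact value for n ≥ 4. In particular, the conjectured lower bound remains undecided for n = 4, 5.

Put $S(A)=(\operatorname{tr}A^TA)^2+2\operatorname{tr}\big((A^TA)^2\big)=n(n+2)\|A\|_{H^4}^4$. Parts (a) and (b), with [KY, Theorem 5.1], give the following.

**Corollary.** If n ≥ 3 and $S(A)\le n(n+2)$, then A is the derivative at 0 of a harmonic self-map of the ball fixing 0. If n = 3, every such derivative satisfies $S(A)\le81\pi^4/512=15.41\ldots$. Both constants are sharp.

The proof classifies critical points of the ratio of the norms. At such a point, a differential equation reduces the second variation to rational functions. Our parametrization extends the planar one in [BOS]. The differential identities are of Euler–Poisson–Darboux type, classical in the theory of Dirichlet averages [C].

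## 2. Reduction to a simplex

Let $g_1,g_2,\dots$ be independent standard Gaussian variables. On $\mathbb R^n$ define
$$N_p(b)=\Big(\mathbb E\big(\textstyle\sum b_i^2g_i^2\big)^{p/2}\Big)^{1/p},\qquad\text{so that}\qquad N_4(a)^4=\big(\textstyle\sum a_i^2\big)^2+2\sum a_i^4 .$$
Stars denote dual norms. Let $\mathbf 1_k$ have k coordinates equal to 1 and the rest 0, and set $r_k=N_1(\mathbf 1_k)N_4(\mathbf 1_k)/k$. Then $c_n=r_n/r_2$, and $r_k\to1$ as $k\to\infty$. Also
$$r_3^4=\frac{320}{27\pi^2}<r_1^4=\frac{12}{\pi^2}<r_2^4=\frac{\pi^2}8 .$$

If a is the vector of singular values of A, polar coordinates and von Neumann's trace inequality give
$$\|A\|_{H^1_*}/\|A\|_{H^4}=r_nN_1^*(a)/N_4(a).$$
Put $R=N_1/N_4^*$ and $R_n=\max_{\mathbb R^n\setminus\{0\}}R$. By duality,
$$\max_A\frac{\|A\|_{H^1_*}}{\|A\|_{H^4}}=\frac{r_n}{\min R},\qquad \min_A\frac{\|A\|_{H^1_*}}{\|A\|_{H^4}}=\frac{r_n}{R_n}.\tag2$$
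Appending zero coordinates does not change R, so $R_n$ is nondecreasing.

Since $N_4$ is smooth and strictly convex, $a\mapsto b=\frac18\nabla(N_4^4)(a)$ is a homeomorphism of $\mathbb R^n$. We have $\langle a,b\rangle=N_4(a)N_4^*(b)$, and this equality determines a from b up to a positive factor. Writing $x_i=a_i^2$ and $y_i=b_i^2$, the map becomes
$$y_i=x_i(\sigma+x_i)^2,\qquad\sigma=\tfrac12\textstyle\sum x_j .$$
We may therefore regard R as a function on the simplex
$$\Delta_n=\{x\in[0,\infty)^n:\textstyle\sum x_i=2\},\qquad\text{where }y_i=x_i(1+x_i)^2 .$$

Write $F(y)=N_1(\sqrt y)$ and $M(y)=N_4^*(\sqrt y)$, so that $R=F/M$. Subscripts on functions of y denote partial derivatives. For $x\in\Delta_n$ put
$$w_i=1+x_i,\quad v_i=1+3x_i,\quad m_i=x_iw_i,\quad V=\sum m_i=2+\sum x_i^2,\quad T=1+\sum\frac{x_i}{v_i}.$$
The divided difference of $t(1+t)^2$ is $Y(s,t)=(1+s+t)^2-st$. With $Y_{ij}=Y(x_i,x_j)$, define
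$$C_{ij}=\frac1{Y_{ij}}-\frac1{3V}-\frac1{Tv_iv_j},\qquad J(t)=\sum_j\frac{m_j}{Y(t,x_j)}-\frac{1+t}{1+3t}.$$
Directly from these definitions,
$$\sum_j\frac{m_j}{v_j}=\frac{2T}3,\qquad\sum_jC_{ij}m_j=J(x_i),\qquad J(0)=\sum_j\frac{x_j}{w_j}-1.\tag3$$

**Derivatives of M.** On $\Delta_n$ we have $M^4=V^3/2$. With $\theta=M/(2V)$,
$$M_i=\frac\theta{w_i},\qquad M_{ij}=\frac\theta{2w_iw_j}\Big(C_{ij}-\frac{1+2\delta_{ij}}{Y_{ij}}\Big).\tag4$$
Indeed, for general σ we have $M=N_4(a)^3/2$ and $M_i=1/\big(2N_4(a)(\sigma+x_i)\big)$. At σ = 1, inverting $dy_i=w_iv_i\,dx_i+2m_i\,d\sigma$ gives
$$\partial_j\sigma=\frac1{2Tw_jv_j},\qquad\partial_j(\sigma+x_i)=\frac{\delta_{ij}}{w_iv_i}+\frac{w_i}{v_i}\partial_j\sigma .$$
Also $\partial_j\log N_4(a)=M_j/(3M)=1/(6Vw_j)$ and $Y_{ii}=w_iv_i$. Logarithmic differentiation of $M_i$ now gives (4).

**Derivatives of F.** Let $P(u)=\prod_j(1+uy_j)$. The Laplace representation of the square root gives
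$$F=\frac1{\sqrt{2\pi}}\int_0^\infty\big(1-P(u)^{-1/2}\big)u^{-3/2}\,du .$$
With square brackets denoting divided differences, it follows that
$$F_i=\varphi(y_i),\qquad F_{ij}=\frac{1+2\delta_{ij}}2\,\varphi[y_i,y_j],\qquad\varphi(s)=\frac1{2\sqrt{2\pi}}\int_0^\infty\frac{du}{(1+us)\sqrt{uP(u)}}.\tag5$$
We use second derivatives only in the positive coordinates, which we label $y_1,\dots,y_k$. If k ≥ 2, the one-sided derivative of F in a zero coordinate is $\varphi(0)<\infty$.

Integrating the u-derivative of $u^{1/2}P(u)^{-1/2}/(1+us)$ over $(0,\infty)$ yields
$$2s\varphi'(s)+\varphi(s)+\sum_{j\le k}y_j\varphi[s,y_j]=0\qquad(s>0).\tag6$$
For k ≥ 2, the same computation at s = 0 gives
$$(k-1)\varphi(0)=\sum_{j\le k}\varphi(y_j).\tag7$$

## 3. Critical points

Call $x\in\Delta_n$ *critical* if y is a critical point of F/M as a function of its k positive coordinates. All minimizers and maximizers of R are critical. Call x *uniform* if its positive coordinates are equal. Uniform points are critical, and there $R=r_k$.

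At a critical point x, put $U=F-R(x)M$ and $\kappa=R(x)\theta$, treating R(x) as a constant. The second variation of R is a positive multiple of
$$Q(h)=\frac2\kappa\sum_{i,j\le k}U_{ij}\,y_iy_j\,h_ih_j .$$
Thus Q ≥ 0 at a minimizer and Q ≤ 0 at a maximizer. Let $e_i$ be the standard basis vectors.

**Lemma 1.** Let x be critical, with k ≥ 2.

1. J takes both signs between any two consecutive distinct positive values of the coordinates.
2. If $x_i=x_j>0$ with $i\ne j$, then $Q(e_i-e_j)$ has the sign of $J(x_i)$.
3. If the value $x_i>0$ occurs only once, then $Q(e_i)=m_iJ(x_i)-m_i^2C_{ii}$.
4. If $h_i=h_j$ whenever $x_i=x_j$, then $Q(h)=\sum_{i<j}C_{ij}m_im_j(h_i-h_j)^2$.
5. The one-sided derivative of U in a zero coordinate is $-\kappa J(0)/(k-1)$.

*Proof.* For $s=t(1+t)^2$, put $D(s)=\varphi(s)-\kappa/(1+t)$. Criticality means that $D(y_j)=0$ for $j\le k$. Equation (6) becomes
$$2sD'(s)+D(s)+\sum_{j\le k}y_jD[s,y_j]=\frac{\kappa J(t)}{1+t}.\tag8$$
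Let $\omega(s)=s^{(1-k)/2}\prod_{j\le k}|s-y_j|^{1/2}$. Away from the $y_j$, equation (8) reads
$$(\omega D)'=\frac{\kappa\,\omega(s) J(t)}{2s(1+t)} .$$
The function ωD vanishes at each $y_j$, and J is a nonzero rational function. This proves 1.

If the value $x_i$ occurs $n_i$ times, (8) at $s=y_i$ gives $(2+n_i)y_iD'(y_i)=\kappa J(x_i)/w_i$. By (4) and (5),
$$U_{ij}=\frac{1+2\delta_{ij}}2D[y_i,y_j]-\frac{\kappa C_{ij}}{2w_iw_j},$$
where $D[y_i,y_j]=0$ if $x_i\ne x_j$. This gives 2 and 3.

Homogeneity gives $\sum_jU_{ij}y_j=-U_i/2=0$. Hence $Q(h)=-\frac2\kappa\sum_{i<j}U_{ij}y_iy_j(h_i-h_j)^2$ (compare [K, Lemma 2.1]), which gives 4.

Finally, the derivative in 5 is $\varphi(0)-\kappa$. Apply (7) and (3). ∎

**Lemma 2.** If $0\le t_1<t<t_2$ and $J(t_1),J(t_2)\ge0$, then $J(t)>0$.

*Proof.* It suffices to show that $(1+3t)J(t)$ is strictly concave on [0,1], and that $\frac{1+3t}{1+t}J(t)$ is strictly decreasing on $[1,\infty)$.

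Fix $s\in[0,2]$ and put $u=t+\frac13$. Then $Y=Y(t,s)=u^2+\beta u+\gamma$ with $\beta\ge\frac43$ and $\gamma\ge\frac49$. Therefore
$$\Big(\frac uY\Big)''=\frac{2(u^3-3\gamma u-\beta\gamma)}{Y^3}\le\frac{2(t-1)(t+1)^2}{Y^3},$$
which proves the concavity. For t ≥ 1,
$$\frac{\partial_tY}Y>\frac1{1+t+s}\ge\frac1{t+3}\ge\frac2{(1+t)(1+3t)}=\frac d{dt}\log\frac{1+3t}{1+t},$$
which proves the monotonicity. ∎

Combining Lemma 1(1) with Lemma 2 gives the following.

**Lemma 3.** A nonuniform critical point has two or three distinct positive values. If it has three, J is positive at the middle one. Let α be the largest positive value and β the smallest.

- If $J(\beta)\ge0$, there are only two values, and $J(\alpha)<0$.
- If $J(0)\ge0$, then $J(\beta)>0$.

**Uniform points.** At a uniform point, $J(2/k)=(k-2)/(k+6)$. By Lemma 1(2) and permutation symmetry,
$$\text{a uniform point with }k\ge3\text{ is a strict local minimum of }R\text{ on its face.}\tag9$$

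**Points with two values.** Suppose a critical point has one coordinate $x_1=s$, and all its other positive coordinates equal $t\ne s$. Then
$$V=2+s^2+(2-s)t,\qquad W:=\tfrac13Tv_1v_2=1+3s-s^2+(1+4s)t,$$
and $V+W=3(1+s)(1+t)$. By Lemma 1(4), $Q(e_1)$ has the sign of $Z(s,t):=Y_{12}VWC_{12}=VW-(1+s)(1+t)Y(s,t)$. Expanding,
$$Z(s,t)=1+s(1-s)(3-s+s^2)+t\big(1+3s+4s(1-s)^2\big)-t^2(1-3s+5s^2)-t^3(1+s).$$

**Lemma 4.**

1. $Z(s,2-s)=-9(s-1)^4$.
2. $Z(s,t)>0$ for $0\le s\le1$ and $0\le t<1$.
3. For $l\ge2$, the function $Z(s,(2-s)/l)$ is strictly decreasing on [1,2].

*Proof.* The first assertion follows by substitution. In the range of the second,
$$Z\ge1+t(1+3s)-t^2(1+2s)-t^3(1+s)=(1+t)(1-t^2)+st(1-t)(3+t)>0 .$$
For the third, write $s=1+u$ with $0\le u\le1$, and note that $0\le t\le\frac12$. Then
$$\partial_sZ=-3-8u-6u^2-4u^3+t(3+8u+12u^2)-t^2(7+10u)-t^3\le-\tfrac32-4u,$$
$$\partial_tZ=4+3u+4u^2+4u^3-2t(3+7u+5u^2)-3t^2(2+u)\ge-\tfrac12-6u .$$
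Hence $\partial_sZ-\partial_tZ/l<0$. ∎

## 4. Proof of (a)

Let x minimize R on $\Delta_n$. Suppose that x is not uniform, and let $x_i=\beta<1$ be its smallest positive coordinate.

We claim that $J(\beta)\ge0$. If β is repeated, this is Lemma 1(2). Otherwise note that $V\ge2+2\beta$. The other coordinates have sum at least 1, so subadditivity of $t/(1+3t)$ gives $T\ge\frac54+\beta/v_i$. Hence
$$C_{ii}\ge\frac1{w_iv_i}-\frac1{6w_i}-\frac4{v_i(5+19\beta)}=\frac{(1-\beta)(1+57\beta)}{6w_iv_i(5+19\beta)}>0,$$
and Lemma 1(3) proves the claim.

By Lemma 3 there is only one other positive value α, and $J(\alpha)<0$. By Lemma 1(2), α occurs once. With $l=k-1$, the point x therefore lies on the segment
$$x(s)=\Big(s,\frac{2-s}l,\dots,\frac{2-s}l,0,\dots,0\Big),\qquad \frac2k\le s<2,$$
at $s=\alpha$. Minimality gives $Z(\alpha,\beta)\ge0$. By Lemma 4, it follows that $l\ge2$ and that $Z(s,(2-s)/l)>0$ for $2/k<s<\alpha$.

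By (9), and since $R(x(\alpha))\le R(x(2/k))$, the maximum of $R(x(s))$ on $[2/k,\alpha]$ is attained at an interior point. By homogeneity, moving along the segment amounts to varying $y_1$ alone. Symmetry and Euler's identity then show that this interior point is critical, and it satisfies $Q(e_1)\le0$. This contradicts $Z>0$.

So x is uniform. The cases k = 1, 2 are excluded by $r_3<r_1<r_2$. If $3\le k<n$, then $J(0)=(k-2)/(k+2)>0$, and Lemma 1(5) contradicts minimality. Thus k = n and $\min R=r_n$. By (2), the inequality in (a) follows.

Suppose equality holds for the singular value vector a. Choose $b\ge0$, $b\ne0$, with
$$\langle a,b\rangle=N_1^*(a)N_1(b)=N_4(a)N_4^*(b)\,R(b)/r_n .$$
Then $R(b)=r_n$, so b is a multiple of $\mathbf 1_n$. Moreover $\langle a,b\rangle=N_4(a)N_4^*(b)$, so the same is true of a. The converse is clear. ∎

## 5. Maximizers, and proof of (b)

**Proposition 5.** Let n ≥ 3, and let x maximize R on $\Delta_n$, with coordinates in decreasing order. Then either $x=(1,1,0,\dots,0)$, or
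$$x_1>1>x_2\ge x_3=\dots=x_n>0\quad\text{and}\quad J(0)<0 .$$

*Proof.* A uniform maximizer has k = 2, by (9) and $r_1<r_2$. So let x be nonuniform.

Suppose $J(0)\ge0$. By Lemma 3 there are two positive values $\alpha>\beta$, and $J(\beta)>0$. By Lemma 1(2), β occurs once. If α also occurs once, then (3) and strict concavity of $t/(1+t)$ give $J(0)<0$. If α is repeated, then $\alpha<1$, so $Z(\beta,\alpha)>0$, contradicting Q ≤ 0.

Hence $J(0)<0$, and k = n by Lemma 1(5). If all $x_i\le1$, then $\sum x_i/w_i\ge1$, contrary to (3). So $x_1>1>x_2$. A middle value, if there is one, occurs only once, by Lemmas 3 and 1(2). ∎

Now let n = 3. Suppose that a maximizer $x^*$ of the second kind exists. We construct a function I which vanishes at both ends of a path from (1,1,0) to $x^*$ but increases strictly along it.

**Step 1: the function I.** On the chamber $y_1>y_2>y_3>0$, define
$$\Theta(y)=\int_{y_2}^{y_1}\Omega(s)\,ds,\qquad\Omega(s)=s^{-2}\sqrt{(y_1-s)(s-y_2)(s-y_3)} .$$
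This function is smooth and homogeneous of degree ½. Differentiation under the integral, which produces only integrable singularities here, gives
$$\Theta_i=\frac12\int_{y_2}^{y_1}\frac{\Omega(s)}{y_i-s}\,ds,\qquad\Theta_{ij}=\frac{\Theta_j-\Theta_i}{2(y_i-y_j)}\quad(i\ne j).$$
Thus $\Theta_1>\Theta_3>\Theta_2$. Also $\Theta_i=O(\sqrt{y_1-y_2})$ as long as $y_1,y_2$ stay in a compact subset of $(0,\infty)$.

Put $I=\sum_jy_jM_j\Theta_j$. Euler's identities for $M_i$ and $\Theta_i$ give
$$I_i=\sum_{j\ne i}y_j(\Theta_j-\Theta_i)\Big(M_{ij}-\frac{M_i-M_j}{2(y_i-y_j)}\Big).$$
If M is replaced by F, the last factor vanishes by (5). So $\sum y_jF_j\Theta_j$ is constant on the chamber, and letting $y_1-y_2\to0$ shows that it is zero. Since $\nabla F=R\nabla M$ at $x^*$, we have $I\to0$ as $x\to x^*$ within the chamber. Also $I\to0$ as $x\to(1,1,0)$.

By (4), the last factor for M equals $\theta C_{ij}/(2w_iw_j)$. So along a path in $\Delta_3$ with $\dot y_i=y_ih_i$,
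$$\dot I=-\frac\theta2\sum_iq_i\Theta_i,\qquad q_i=\sum_jC_{ij}m_im_j(h_i-h_j).$$
Since $\sum q_i=0$ and $\Theta_1>\Theta_3>\Theta_2$,
$$q_1<0<q_2\quad\Longrightarrow\quad\dot I>0.\tag{10}$$

**Step 2: the path.** For $x\in\Delta_3$, define ε and f by
$$p(t)=\prod(t-x_i)=t(1-t)^2-\varepsilon t-f .$$
Then $J(0)=(2f-\varepsilon)/(w_1w_2w_3)$. At $x^*$ we therefore have $f^*>0$ and $0<\varepsilon^*<1$. Put $c=f^*/(\varepsilon^*)^2$ and take the path
$$f=c\varepsilon^2,\qquad0<\varepsilon<\varepsilon^* .$$
On it, $p(0)<0$, $p(x_2^*)>0$ and $p(1)<0$. So the roots satisfy
$$0<x_3<x_2^*<x_2<1<x_1.\tag{11}$$
Let the dot denote $\varepsilon\,d/d\varepsilon$. Then $\dot x_i=(\varepsilon x_i+2f)/p'(x_i)$ and $z_i:=m_ih_i=v_i\dot x_i$.

**Step 3: computing the $q_i$.** The power sums of x of orders 2, 3, 4 are
$$2+2\varepsilon,\qquad2+6\varepsilon+3f,\qquad2+12\varepsilon+2\varepsilon^2+8f .$$
In particular $V=4+2\varepsilon$ and $\sum z_j=3\varepsilon$. Using (3) and $\sum z_j/v_j=0$, we get
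$$q_i=\sum_{j\ne i}\frac{m_jz_i-m_iz_j}{Y_{ij}}-w_i\dot x_i+\frac{\varepsilon m_i}V .$$
Since $\sum q_i=0$, Lagrange interpolation gives $q_i=\mathcal L(x_i)/p'(x_i)$, where $\mathcal L$ is the affine function
$$\mathcal L(t)=\sum_i q_ix_i(t+x_i-2).$$

Put $t_*=2+\varepsilon/4$. For $\{i,j,l\}=\{1,2,3\}$, substituting $x_i+x_j=2-x_l$ and $x_ix_j=(1-x_l)^2-\varepsilon=f/x_l$ gives
$$Y_{ij}=4(t_*-x_l),\qquad(m_jz_i-m_iz_j)(x_i-x_j)=\frac{G(x_l)}{p'(x_l)},$$
where
$$G(t)=\gamma\big((1-t)^2-\varepsilon\big)+f\big((11\varepsilon-8)t+8-19\varepsilon-24f\big),\qquad\gamma=16\varepsilon-10\varepsilon^2+24f+3\varepsilon f .$$
We sum the terms containing $Y_{ij}$ by partial fractions, and the other terms by the power sums and their derivatives. This gives
$$\mathcal L(t)=\frac\gamma4+\frac{(t-t_*)G(t_*)}{4p(t_*)}+\frac{f(\varepsilon-8)+t(2\varepsilon^2-8\varepsilon-8f-\varepsilon f)}V .$$
Evaluating at 0 and at $t_*$, with $f=c\varepsilon^2$, we obtain
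$$\mathcal L(t)=\frac{\varepsilon^3}{Vt_*}\big((t_*-t)K-tL\big),\tag{12}$$
where
$$K=c\varepsilon\,\frac{c(128+56\varepsilon+6\varepsilon^2)-18+\frac{21}4\varepsilon-\frac{21}{16}\varepsilon^2}{8-3\varepsilon+\frac1{16}\varepsilon^3-4c\varepsilon^2},\qquad L=\frac92-c\Big(12+\frac54\varepsilon\Big).$$
The denominator in K equals $4p(t_*)>0$ and decreases with ε, while the numerator of the fraction increases. So on $(0,\varepsilon^*]$ the function $K^+=\max(K,0)$ is nondecreasing, and L is decreasing.

**Step 4: at $\varepsilon=\varepsilon^*$ we have $\mathcal L(x_2^*)\le0$.** In this step we drop the stars from the endpoint values.

Suppose first that $x_2=x_3$ at the endpoint. Pass to the limit in $\mathcal L(x_2)=p'(x_2)q_2$, using $p'(x_2)/p'(x_3)\to-1$. By (3),
$$\mathcal L(x_2)=v_2(\varepsilon x_2+2f)(m_1C_{12}+2m_2C_{22})=v_2(\varepsilon x_2+2f)J(x_2).$$
This is at most 0 by Lemma 1(2).

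Suppose next that $x_2>x_3$. By Lemma 1(4),
$$0\ge Q(h)=\sum h_iq_i=\sum\frac{\rho_i}{p'(x_i)^2}\mathcal L(x_i),\qquad\rho_i=\frac{v_i}{w_i}\Big(\varepsilon+\frac{2f}{x_i}\Big)>0 .$$
So $\mathcal L(\bar t)\le0$, where $\bar t$ is the mean of the $x_i$ with weights $\rho_i/p'(x_i)^2$.

The inequality $\bar t<x_2$ is equivalent to $\rho_1(x_2-x_3)<\rho_3(x_1-x_2)$. To check it, put $u=x_1-1\in(0,1)$. Then
$$\rho_1<\tfrac73(2u^2-\varepsilon)<\tfrac{14}3u^2,\qquad\rho_3\ge(1-x_3)^2+x_1x_2>(1-x_3)^2+x_3\ge\tfrac34 .$$
Since $x_2-x_3<1-u$ and $x_1-x_2>2u$,
$$\rho_1(x_2-x_3)<\tfrac76u<\tfrac32u<\rho_3(x_1-x_2).$$

In both cases, then, $\mathcal L(t_0)\le0$ for some $t_0\in(0,x_2]$. This forces $L>0$: otherwise $c>\frac13$, so $K>0$, and (12) is positive on $(0,t_*)$. It follows that $(t_*-t_0)K^+\le t_0L$, and hence, restoring the star,
$$(t_*-x_2^*)K^+\le x_2^*L.\tag{13}$$

**Step 5: conclusion.** By the monotonicity in Step 3, both (13) and $L>0$ persist for all $\varepsilon<\varepsilon^*$. So $\mathcal L<0$ on $(x_2^*,t_*)$. By (11), this interval contains $x_1$ and $x_2$.

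As $p'(x_1)>0>p'(x_2)$, we get $q_1<0<q_2$ along the whole path. By (10), I is strictly increasing. But I tends to 0 at both ends, a contradiction.

Thus (1,1,0) is the only maximizer up to order. So $R_3=r_2$, and (2) gives the inequality in (b), with the best constant.

If equality holds at a, take $b=\frac18\nabla(N_4^4)(a)$. Then
$$N_4(a)N_4^*(b)\le N_1^*(a)N_1(b)=N_4(a)N_1(b)/r_2 .$$
So b maximizes R, and a is a multiple of (1,1,0). Conversely, these vectors give the ratio $c_3$. ∎

## 6. Proof of (c)

We prove that $R_\infty:=\lim R_n$ satisfies $R_\infty^4\le5/4$. By (2), this gives the constant $(4/5)^{1/4}r_n=(\pi^2/10)^{1/4}c_n$. By Section 4, $r_n$ decreases to 1 for n ≥ 3, so this constant exceeds 0.945.

Take ordered maximizers in $\Delta_n$, and pass to a subsequence along which the first two coordinates converge to $x_1\ge x_2$. The sum of squares of the other coordinates tends to 0. Put
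$$\delta=2-x_1-x_2,\qquad d=\tfrac12(x_1-x_2),\qquad V=2+x_1^2+x_2^2 .$$
Every maximizer has $J(0)\le0$ by Proposition 5. In the limit this says
$$\frac{x_1^2}{1+x_1}+\frac{x_2^2}{1+x_2}\ge1.\tag{14}$$

Call a positive triple $(\ell_1,\ell_2,\ell_0)$ *admissible* if, in every dimension,
$$F(y)^2\le\frac{y_1}{\ell_1}+\frac{y_2}{\ell_2}+\frac1{\ell_0}\sum_{j\ge3}y_j .$$
At a maximizer, $\nabla N_1(b)=2\kappa a$, so $R_n=N_4(a)/N_1^*(a)$. Dualizing the admissibility inequality and passing to the limit gives
$$R_\infty^4\le\frac{2V}{(\ell_1x_1+\ell_2x_2+\ell_0\delta)^2}.\tag{15}$$
We obtain admissible triples from the Cauchy–Schwarz inequality
$$F(y)^2\le\mathbb E\rho\cdot\sum_iy_i\,\mathbb E(g_i^2/\rho),\tag{16}$$
valid for any positive random variable ρ.

**First triple.** We claim that
$$(\ell_1,\ell_2,\ell_0)=\frac{(2+d,\;2-d,\;1-d^2/4)}{r_2^2\sqrt{2+d^2}}$$
is admissible. Note that $1/\ell_0=1/\ell_1+1/\ell_2$.

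Apply Cauchy–Schwarz for the quadratic form $(u_1+u_2)^2+2u_1^2+2u_2^2$ to the vectors $(a_1^2,a_2^2)$ and $(1+d,1-d)$, and then use (1). For $a\in\mathbb R^2$ this gives
$$\ell_1a_1^2+\ell_2a_2^2\le N_4(a)^2/r_2^2\le N_1^*(a)^2 .$$
By duality, $F(y_1,y_2)^2\le1$ on the segment $y_1/\ell_1+y_2/\ell_2=1$, $y\ge0$.

The inward derivatives of F at the ends of this segment are $+\infty$, so its maximum is attained at an interior point $y^0$. There $2FF_i=F^2/\ell_i\le1/\ell_i$ for i = 1, 2. By (7), $F_j=F_1+F_2$ at $(y^0,0,\dots,0)$ for $j\ge3$. Now (16), with $\rho=(y_1^0g_1^2+y_2^0g_2^2)^{1/2}$, proves the claim.

We have $4V=8+2(2-\delta)^2+8d^2$ and
$$\frac{\big(4+2d^2-\delta(1+d^2/4)\big)^2}{1+d^2/2}\ge4V-\delta(\delta+2d^2).$$
Thus (15) gives
$$R_\infty^4\le\frac{\pi^2/8}{1-\Lambda},\qquad\Lambda=\frac{\delta(\delta+2d^2)}{8+2(2-\delta)^2+8d^2}.$$
This is less than 5/4 when $\Lambda\le0.013$. For $\delta\le0.2$, the quantity Λ increases with both d and δ.

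*Case 1: $\delta\le0.15$.* Since $d\le1-\delta/2$,
$$\Lambda\le\frac{\delta(2-\delta+\delta^2/2)}{8+4(2-\delta)^2}\le\frac{0.2791875}{21.69}<0.013 .$$

*Case 2: $\delta>0.15$ and $x_2\ge0.24$.* Here $d\le0.685$. Also $\delta\le0.2$. Otherwise convexity would bound the left side of (14) by its value at (1.56, 0.24), which is less than 0.998. Hence $\Lambda\le0.22769/18.2338<0.013$.

**Second triple.** Take $\rho=(g_1^2+4z)^{1/2}$ with z = 0.01. The substitution $g_1=2\sqrt z\sinh(t/2)$ gives
$$\Big(\mathbb E\frac1\rho,\ \mathbb E\frac{g_1^2}\rho,\ \mathbb E\rho\Big)=\frac{e^z}{\sqrt{2\pi}}\Big(K_0,\ 2z(K_1-K_0),\ 2z(K_1+K_0)\Big).$$
Here $K_0=4.721244\ldots$ and $K_1=99.973894\ldots$ are the modified Bessel functions at 0.01, evaluated from their series [AS, 9.6.11, 9.6.13]. By (16), the triple (1.5439, 0.6229, 0.6229) is admissible. So (15) gives $R_\infty^4\le5/4$ whenever
$$2+x_1^2+x_2^2\le\tfrac58(1.2458+0.921x_1)^2.\tag{17}$$
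Taking square roots shows that (17) defines a convex subset of the first quadrant.

*Case 3: $\delta>0.15$ and $x_2<0.24$.* By (14), $x_1>1.5$. So $(x_1,x_2)$ lies in the quadrilateral with the following vertices, and (17) holds at each of them.

| Vertex | Left side of (17) | Right side exceeds |
|---|---|---|
| (1.5, 0) | 4.25 | 4.314 |
| (1.5, 0.24) | 4.3076 | 4.314 |
| (1.61, 0.24) | 4.6497 | 4.653 |
| (1.85, 0) | 5.4225 | 5.437 |

The three cases are exhaustive. ∎

## 7. Proof of (d)

By (2) and the monotonicity of $R_n$, it suffices to find $x\in\Delta_6$ with $R(x)>r_2$. Take
$$x=(1.7,\ 0.06,\ 0.06,\ 0.06,\ 0.06,\ 0.06).$$
Then $V=4.908$, $y_1=12.393$ and $y_2=0.067416$. The ratio $\tau=y_2/y_1$ lies in (0.005439, 0.00544).

Write $F=\sqrt{2y_1/\pi}\,H$. The variable $(g_2^2+\dots+g_6^2)/(g_1^2+\dots+g_6^2)$ has the Beta(5/2, 1/2) distribution, so Euler's integral gives
$$H={}_2F_1(-\tfrac12,\tfrac52;3;1-\tau)\big/{}_2F_1(-\tfrac12,\tfrac52;3;1).$$
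The expansion [AS, 15.3.11] reads, in this case,
$$H=1+\frac{5\tau}4\sum_{j\ge0}\frac{(\frac12)_j(\frac72)_j}{j!\,(j+1)!}\,d_j\tau^j,$$
$$d_j=\log\frac1\tau+\psi(j+1)+\psi(j+2)-\psi(j+\tfrac12)-\psi(j+\tfrac72),$$
where ψ is the digamma function.

Since ψ is increasing, every $d_j$ exceeds $\log(1/\tau)-\frac56>0$. Moreover,
$$d_0=\log(16/\tau)-\tfrac{31}{15}>5.919,\qquad d_1=d_0-\tfrac{11}{14}>5.13 .$$
Keeping two terms of the series,
$$H>1+\tfrac54(0.005439)\big(5.919+\tfrac78(0.005439)(5.13)\big)>1.0404 .$$
Since $R^4=2F^4/V^3$, we conclude that
$$\frac{R(x)^4}{r_2^4}=\frac{(y_1^2/V^3)\,H^4}{\pi^4/64}>\frac{1.29908\cdot1.171659}{1.522018}>1 .\qquad∎$$
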